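\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}^1}
\newcommand\eps{\varepsilon}
\newcommand\ha{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\U{\mathcal{U}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Geodesic nets with four boundary vertices via homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
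\begin{minipage}[c]{0.8\textwidth}
Abstract: We show that four points of the plane, for instance the vertices of a square, can bound geodesic nets with arbitrarily many balanced vertices, and that these nets can be taken irreducible. This proves a conjecture of Nabutovsky and Parsch. The same construction answers in the negative three of their questions, on the regular tetrahedron and on multinets with three boundary vertices. The nets are obtained from an equilibrium with real weights, by replacing each weight with a bundle of nearly parallel segments of multiplicity one.
\end{minipage}
\end{center}

\section*{Keywords}
Geodesic nets, stationary varifolds, divergence free measures, homogenization.

\section{Introduction}

This paper is about finite graphs $\Gamma\subset\R^d$, with straight edges and positive integer multiplicities $\theta$, for which the matrix valued measure
\begin{equation}\label{eq-measure}
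\mu=\theta\, t\otimes t\,\ha^1\mres\Gamma
\end{equation}
is divergence free outside a given finite set $A$. Here $t$ is the unit tangent to $\Gamma$. The condition means that at every vertex not in $A$ the outgoing unit tangents, counted with multiplicity, add up to zero. Such a vertex is called balanced. Following \cite{NP}, we call $\Gamma$ a geodesic multinet, and a geodesic net if $\theta\equiv1$.

We ask how large a net can be once $A$ is fixed. In the plane, a net with three boundary vertices has at most one balanced vertex, by a theorem of Parsch \cite{P1}. Nabutovsky and Parsch conjectured that with four boundary vertices there is no bound at all, and suggested that this might already happen for the vertices of a square \cite[Section 3.2]{NP}. Our main result proves both statements. It applies to every set of four points which is seen from some point $O$ under four consecutive angles satisfying
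\begin{equation}\label{eq-angles}
\alpha_1+\alpha_2+\alpha_3+\alpha_4=2\pi,\qquad 0<\alpha_i<\frac{2\pi}{3}.
\end{equation}
The nets can moreover be chosen irreducible, so they are not superpositions of smaller ones (see Theorem \ref{th-main} and Corollary \ref{cor-main}). Three angles can never satisfy the analogue of \eqref{eq-angles}, in agreement with Parsch's theorem.

To our knowledge, only finitely many sizes had been reached with four boundary vertices. A reducible net with $28$ balanced vertices is described in \cite{NP}, and irreducible ones with $16$ and $25$ balanced vertices were found in \cite{P2} and \cite{PZ}. In \cite{NP} there is also an infinite family with $14$ boundary vertices, for which the absence of multiple edges is supported by numerical computations. All these examples are built by explicit trigonometry.

We use instead the scheme by which Fortuna and Garroni \cite{FG} construct recovery sequences for line tension energies (see \cite{CGM} for the planar case). They write a divergence free field as a combination of elementary pieces with real coefficients, and replace each piece with a bundle of many parallel lines. The lines are collected at finitely many nodes, where only their averaged flux is matched, and the remaining discrepancy is of lower order. We follow the same plan. The nodes, which we call hubs, lie near a small circle around $O$. We first balance them by elementary configurations with real weights $\kappa_B$. Then we replace each configuration with $\lfloor\kappa_Bn\rfloor$ nearly coincident copies of it.

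The main difficulty is that in \eqref{eq-measure} the flux of a line is tied to its direction. Lines cannot be translated or bent at will, and an error cannot be sent to infinity along half lines as in \cite{FG}. Each copy has to be in equilibrium, and no two segments may overlap. The possibility of splitting multiple edges by a perturbation is raised in \cite[Section 3.1]{NP}, where it is observed that it must fail for three boundary vertices. We separate the copies by joining them in a long zigzag whose ends are pulled in opposite directions. A discrete maximum principle then shows that the copies are strictly ordered. The error produced by the two ends is absorbed by a small displacement of the hubs.

Geodesic nets are the local model for stationary integral $1$-varifolds \cite{AA}, and they arise in min-max theory for $1$-cycles (see \cite{LS} and the references therein). This is the reason for the interest in their classification, about which little is known even in Euclidean space. Our construction settles three further problems of \cite[Sections 3.1 and 3.2]{NP} in this direction. Irreducible nets spanned by the vertices of a regular tetrahedron do not have a bounded number of balanced vertices. For multinets with three boundary vertices, a bound on the multiplicities does not bound the number of balanced vertices. Finally, the set of triples which bound multinets with arbitrarily many balanced vertices does not have measure zero.

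The paper is organized in three more sections. Section \ref{sec-prel} contains the definitions, the main theorem and the proof of its consequences. In Section \ref{sec-approx} we find the equilibria with real weights and study the bundles that replace them. The nets are assembled in Section \ref{sec-construction}.

\section{Preliminaries and statement of the main result}\label{sec-prel}

Throughout, $d\in\{2,3\}$, $A\subset\R^d$ is finite, $\Pi\subset\R^d$ is a plane, and the origin $O$ belongs to $\Pi\setminus A$. We write $u^\perp$ for the rotation of $u\in\Pi$ by $\pi/2$, and $\Sp$ for the unit circle of $\Pi$. We set $\nu(s)=(\cos s,\sin s)$ and $\tau(s)=\nu(s)^\perp$. Parallel means linearly dependent.

A finite family of vectors \emph{positively spans} a Euclidean space if every vector is a combination of them with nonnegative coefficients. By Farkas' lemma, this holds if and only if every $X\neq0$ has negative scalar product with some member of the family. The property is stable under small perturbations. It also implies that some combination with strictly positive coefficients vanishes.

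\subsection{Configurations}

\begin{definition}
A \emph{multinet with boundary in $A$} is a nonempty finite family of segments, called edges, which meet only at common endpoints, called vertices. Each edge carries a positive integer multiplicity, and every vertex outside $A$ is balanced. If all multiplicities equal one we speak of a \emph{net}. A net is \emph{irreducible} if no proper nonempty subset of its edges is balanced at all points outside $A$.
\end{definition}

As in \cite{NP}, balanced vertices of degree two are erased and are not counted. An irreducible net is connected, and it is also irreducible in the sense of \cite{NP}. A multinet lies in the convex hull of its unbalanced vertices, because an extreme point cannot be balanced.

\begin{remark}\label{rem-crossing}
We say that two segments \emph{overlap} if they share a subsegment. Consider a finite graph with straight edges, balanced outside $A$, whose edges may cross but do not overlap. If we declare all intersection points to be vertices, we obtain a multinet with the same multiplicities.
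\end{remark}

The following result is used only to check that all points of $A$ are unbalanced vertices of our nets.

\begin{theorem}[Parsch \cite{P1}; see {\cite[Section 3.1]{NP}}]\label{th-parsch}
A connected net in the plane with three unbalanced vertices, no two of which are joined by an edge, has at most one balanced vertex.
\end{theorem}

Irreducibility will come from the next observation.

\begin{lemma}\label{lem-irreducible}
Let $\Gamma_n$ be nets with boundary in $A$, such that the number of edges ending on $A$ tends to infinity. Then the $\Gamma_n$ contain irreducible nets with arbitrarily many balanced vertices.
\end{lemma}

\begin{proof}
The complement of a balanced set of edges is balanced. Hence each $\Gamma_n$ is a union of irreducible nets with no edges in common. Suppose that all these have a bounded number of balanced vertices. Then they realize only finitely many abstract graphs, with the vertices in $A$ labelled.

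For a fixed graph, the length is a convex function of the positions of the remaining vertices, and each realization is a critical point. So the length is constant on the segment joining two realizations. By the equality case of the triangle inequality, each edge has the same direction in both. Thus only finitely many directions can occur for the edges ending on $A$, a contradiction.
\end{proof}

\subsection{Loads and their main properties}

\begin{definition}
A \emph{load} is a set $L\subset A$ with positive integer multiplicities $m_a$, $a\in L$, such that
\begin{enumerate}
\item $L$ has at least two points, and no two of them are collinear with $O$;
\item the gradient of $f_L(z):=\sum_{a\in L}m_a|z-a|$ belongs to $\Pi$ at every $z\in\Pi\setminus A$.
\end{enumerate}
Its \emph{force} is $F_L:=-\nabla f_L(O)=\sum_{a\in L}m_a\,a/|a|$.
\end{definition}

Condition (ii) is empty if $d=2$. By (i), $f_L$ is strictly convex near $O$.

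A vertex on the outer rim of our nets will have to balance a load using unit vectors that lie in a half plane. Given $\nu\in\Sp$ and $\tau=\nu^\perp$, we introduce the open sets
\[
\U_0(\nu):=\{G\in\Pi:\ G\cdot\nu>0,\ |G|<2,\ |G-\tau|>1,\ |G+\tau|>1\}
\]
and $\U(\nu):=\U_0(\nu)+\Z\tau$.

\begin{lemma}\label{lem-star}
Let $\nu\in\Sp$ and $\tau=\nu^\perp$.
\begin{enumerate}
\item The set $\U(\nu)$ contains $\pm2\cos\alpha\,\tau+2\sin\alpha\,\nu$ for $0<\alpha<\pi/3$. It also contains every $F$ with $1<|F|<2$ whose angle $\delta$ with $\nu$ satisfies
\begin{equation}\label{eq-admissible}
\delta<\frac\pi2,\qquad \sin\delta<\frac{3+|F|^2}{4|F|}.
\end{equation}
Condition \eqref{eq-admissible} holds whenever $\delta<\pi/3$.
\item Let $G\in\U(\nu)$, let $\Theta\subset\Sp$ be finite and let $e\in\Theta$. There exist $N\ge6$ distinct unit vectors $w_l$, none parallel to an element of $\Theta$, such that
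\[
w_l\cdot\nu>0,\qquad \sum_{l=1}^Nw_l=G,
\]
and $w_l\cdot\tau$ takes both signs. They can be chosen so that, with $M:=\sum_l(w_l\cdot\nu)\,w_l^\perp\otimes w_l^\perp$, the vector $M^{-1}e^\perp$ is parallel to no $w_l$ and to no element of $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting $\pm2\tau$ from the first vectors gives elements of $\U_0(\nu)$. The second inequality in \eqref{eq-admissible} says that $|F\pm2\tau|>1$. By symmetry assume $F\cdot\tau\ge0$. If $|F-\tau|<2$, then $F-\tau\in\U_0(\nu)$. Otherwise $|F\pm\tau|\ge2$, and $F\in\U_0(\nu)$. The last claim follows from $3+|F|^2\ge2\sqrt3\,|F|$.

(ii) A vector $G_0\in\U_0(\nu)$ is the sum of the two unit vectors that make the angle $\arccos(|G_0|/2)$ with it. Both have positive $\nu$-component, since $|G_0\cdot\tau|<|G_0|^2/2$.

Write $G=G_0+(N_+-N_-)\tau$ with $N_\pm\ge2$. In the half plane $\{w\cdot\nu>0\}$ choose $N_+$ distinct unit vectors very close to $\tau$, and $N_-$ very close to $-\tau$. After subtracting them from $G$ we are still in $\U_0(\nu)$, and the remainder gives two more vectors.

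It remains to perturb this choice. Write $w_l=\cos\vartheta_l\,\tau+\sin\vartheta_l\,\nu$ with $\vartheta_l\in(0,\pi)$. Near our configuration the constraint $\sum w_l=G$ defines a manifold, on which any $N-2$ of the angles are coordinates. So the $w_l$ generically avoid the directions in $\Theta$. For a unit vector $u$ we have
\[
(\det M)\,u^\perp\cdot M^{-1}e^\perp=u\cdot Me=\sum_l\psi(\vartheta_l),
\]
where $\psi(\vartheta):=\sin\vartheta\,\sin(\vartheta-\vartheta_u)\sin(\vartheta-\vartheta_e)$ and $\vartheta_u,\vartheta_e$ are the angles of $u,e$. Let $u\in\Theta$ or $u=w_i$, and in the second case keep $\vartheta_i$ fixed. Suppose that the differential of this sum vanishes at some point of the manifold. By Lagrange multipliers, a function $\psi'(\vartheta)+c_1\cos\vartheta+c_2\sin\vartheta$ then has at least five zeros in $(0,\pi)$. But this function is a homogeneous cubic in $(\cos\vartheta,\sin\vartheta)$ with nonzero third harmonic, so it has at most three. Hence each of the finitely many sums is nonzero on an open dense set.
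\end{proof}

\subsection{The main result}

\begin{definition}
The loads $L_1,\dots,L_r$ \emph{surround} $O$ if their forces $F_k$ have distinct directions, $1<|F_k|<2$, and the following holds. For every $\nu\in\Sp$, each force $F_k$ that makes the smallest angle with $\nu$ satisfies \eqref{eq-admissible}.
\end{definition}

The last condition holds in particular if the angles between consecutive forces are less than $2\pi/3$.

\begin{theorem}\label{th-main}
Assume that $O$ is surrounded by loads whose multiplicities are at most $q$. Then there exist multinets $\Gamma_n$ with boundary in $A$ and multiplicities at most $q$, such that both the number of balanced vertices and the number of edges ending on $A$ tend to infinity.
\end{theorem}

The theorem will follow from Proposition \ref{prop-span} and Lemma \ref{lem-chain}. Its consequences are elementary, and we derive them at once.

\begin{corollary}\label{cor-main}
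\begin{enumerate}
\item Let $A$ consist of four points of the plane satisfying \eqref{eq-angles} for some point $O$. Then there are irreducible nets, whose unbalanced vertices are exactly the points of $A$, with arbitrarily many balanced vertices. This applies to every convex quadrilateral whose diagonals form an acute or right angle larger than $\pi/3$, and in particular to the square.
\item The same conclusion holds if $A$ is the set of vertices of a regular tetrahedron in $\R^3$.
\item Let $A$ be the set of vertices of a triangle with all angles less than $2\pi/3$. Then there are connected multinets, whose unbalanced vertices are exactly the points of $A$, with multiplicities at most $2$ and arbitrarily many balanced vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u_i$ be the unit vector from $O$ towards $a_i\in A$.

(i) Take as loads the four pairs of consecutive points, with multiplicities one. The force $u_i+u_{i+1}$ has norm $2\cos(\alpha_i/2)\in(1,2)$. Consecutive forces make the angle $(\alpha_i+\alpha_{i+1})/2<2\pi/3$. So Theorem \ref{th-main} applies with $q=1$, and Lemma \ref{lem-irreducible} gives arbitrarily large irreducible nets. By Theorem \ref{th-parsch}, these have four unbalanced vertices. For a convex quadrilateral, take for $O$ the intersection of the diagonals.

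(ii) Let $a_{1,2}=(\pm1,0,-1/\sqrt2)$, $a_{3,4}=(0,\pm1,1/\sqrt2)$ and $\Pi=\{x_2=0\}$. Place $O$ at $(0,0,-t)$, with $t>0$ small. By symmetry, $\{a_1,a_2\}$, $\{a_1,a_3,a_4\}$ and $\{a_2,a_3,a_4\}$ are loads. Put $w=u_3+u_4$. Then
\[
|u_1+w|^2=|u_2+w|^2=1+|w|\,\big(|w|-|u_1+u_2|\big)>1 .
\]
As $t\to0$, the three forces tend, in the coordinates $(x_1,x_3)$, to $(0,-2/\sqrt3)$ and $(\pm\sqrt{2/3},1/\sqrt3)$. For these limits, the angle $\delta$ between any $\nu$ and the nearest force is acute, and $\sin^2\delta\le\frac12(1+1/\sqrt3)<0.8$. The bound for $\sin\delta$ in \eqref{eq-admissible} is at least $13\sqrt3/24>0.93$. Hence the loads surround $O$ for small $t$. We conclude as in (i), since a net with three unbalanced vertices is planar.

(iii) Let $O$ be the Fermat point. For $i\ne j$ take the load $\{a_i,a_j\}$ with multiplicities $2$ and $1$. The six forces $2u_i+u_j$ have norm $\sqrt3$ and are spaced by $\pi/3$, so Theorem \ref{th-main} applies with $q=2$. Each connected component of $\Gamma_n$ meets $A$, hence one of them has at least a third of the balanced vertices. It is not contained in a line, so it has three unbalanced vertices.
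\end{proof}

\begin{remark}
Condition \eqref{eq-angles} is only shown to be sufficient. We make no claim about sets of four points that satisfy it for no choice of $O$.
\end{remark}

\section{Approximation of weighted equilibria}\label{sec-approx}

In this section we assume the hypothesis of Theorem \ref{th-main}. Our nets will have all their balanced vertices near $O$, apart from possible crossings. It is convenient to magnify the picture, replacing $A$ with $A/\rho$ for a small $\rho>0$. Accordingly $f_L$ is replaced with
\[
f^\rho_L(z):=\frac{f_L(\rho z)-f_L(O)}{\rho},\qquad f_L^0(z):=-F_L\cdot z .
\]
For bounded $z\in\Pi$ and small $\rho\geq0$, this function is smooth in $(z,\rho)$. It is strictly convex in $z$ if $\rho>0$.

\subsection{Equilibria with real weights}

We first describe the elementary configurations. A \emph{block} $B$ consists of two disjoint finite sets $S^+,S^-$ of indices, called \emph{hubs}, and possibly of one of the loads $L=L_k$. Given positions $x_h\in\Pi$ of the hubs, we set
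\[
g_+(z):=\sum_{h\in S^+}|z-x_h|+f_L^\rho(z),\qquad g_-(z):=\sum_{h\in S^-}|z-x_h|,
\]
where $f^\rho_L$ is omitted if the block is unloaded. For $v,y\in\Pi$ we define
\begin{equation}\label{eq-block}
W_B(x,v,y):=g_+(v)+2|v-y|+g_-(y),\qquad E_B(x):=\inf_{v,y}W_B(x,v,y).
\end{equation}
Both functions are convex. Thus a block has two inner vertices $v$ and $y$, joined by a double edge which we call the \emph{link}. They are joined to their hubs by simple edges, called \emph{legs}. In a loaded block, $v$ is also joined to the points $a/\rho$, $a\in L$.

By the \emph{directions at $v$} we mean those of the link, of the legs at $v$, and of the vectors $a\in L\cap\Pi$. The \emph{directions at $y$} are those of the link and of the legs at $y$.

\begin{definition}
Let $\rho=0$. A block whose hubs are placed at distinct points of $\Sp$ is \emph{regular} if $W_B(x,\cdot,\cdot)$ has a critical point $(v,y)$, with link and legs of positive length and $|y|<1$, such that:
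\begin{itemize}
\item[(R1)] each of $v,y$ has at least six legs, and the directions at each of them are pairwise not parallel;
\item[(R2)] if $e$ is the unit vector from $v$ to $y$, $M_+:=D^2g_+(v)$ and $M_-:=D^2g_-(y)$, then $M_+^{-1}e^\perp$ is parallel to no direction at $v$, and $M_-^{-1}e^\perp$ to no direction at $y$.
\end{itemize}
\end{definition}

By (R1) the matrices $M_\pm$ are positive definite. So $(v,y)$ is the unique minimizer in \eqref{eq-block}, and it depends smoothly on $(x,\rho)$ near the given values. The partial gradient $\nabla_hE_B$ is the unit vector along the leg of $h$, pointing towards $x_h$. Regularity is an open condition on the positions in $\Sp$. Hence the regular blocks form a countable disjoint union of open subsets of tori, and compactness refers to this space.

The next lemma provides blocks that act approximately as a tension along a chord, together with a load at one end of it. We denote by $e_\alpha(s):=\tau(s+\alpha)$ the unit vector from $\nu(s)$ to $\nu(s+2\alpha)$. It satisfies
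\begin{equation}\label{eq-chord}
e_\alpha(s)=\cos\alpha\,\tau(s)-\sin\alpha\,\nu(s)=\cos\alpha\,\tau(s+2\alpha)+\sin\alpha\,\nu(s+2\alpha).
\end{equation}

\begin{lemma}\label{lem-family}
Let $s_0\in\R$ and $0<\alpha<\pi/3$. Let either $F=0$, or $F=F_k$. In the second case assume that $F_k+2e_\alpha(s_0)\in\U(\nu(s_0))$ and that $e_\alpha(s_0)$ is parallel to no point of $L_k$.

Then, for $s$ near $s_0$ and small $\eta>0$, there are regular blocks $B(s,\eta)$, unloaded in the first case and loaded with $L_k$ in the second, with the following properties. The positions $\nu(s_h(s,\eta))$ of the hubs and the vectors $\nabla_hE_{B(s,\eta)}$ extend smoothly to $\eta=0$, where
\[
s_h=s\ \ (h\in S^+),\qquad s_h=s+2\alpha\ \ (h\in S^-),
\]
\[
\sum_{h\in S^+}\nabla_hE_B=-F-2e_\alpha(s),\qquad \sum_{h\in S^-}\nabla_hE_B=2e_\alpha(s).
\]
At $(s_0,0)$, the vectors $\nabla_hE_B$, $h\in S^+$, have $\tau(s_0)$-components of both signs. Their $\nu(s_0)$-components are positive in the first case and negative in the second.
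\end{lemma}

\begin{proof}
Put $y=(1-\eta)\nu(s+2\alpha)$. Put $v=(1-\eta)\nu(s)$ in the first case and $v=(1+\eta)\nu(s)$ in the second. The direction $e$ of the link is smooth in $(s,\eta)$, and equals $e_\alpha(s)$ for $\eta=0$.

We apply Lemma \ref{lem-star}(ii) at $(s_0,0)$, taking for $\Theta$ the direction of the link and, at a loaded vertex, those of $L_k\cap\Pi$. At $y$ we use $G=2e$, and the legs have directions $w_l$. At an unloaded $v$ we use $G=-2e$, and the legs have directions $w_l$. At a loaded $v$ we use $G=F_k+2e$, and the legs have directions $-w_l$. These choices of $G$ are allowed by \eqref{eq-chord}, Lemma \ref{lem-star}(i) and the assumption.

In each case the identity $\sum w_l=G$ is the equilibrium equation of the vertex. We keep it valid for nearby $(s,\eta)$ by adjusting two of the $w_l$ with the implicit function theorem. The hubs are defined as the first points where the legs meet $\Sp$. A leg has length $\eta/(w_l\cdot\nu)+O(\eta^2)$. Hence the hubs are distinct, and $\eta M_\pm$ tends to the corresponding matrix $M$ of Lemma \ref{lem-star} as $(s,\eta)\to(s_0,0)$. This gives (R1) and (R2), and the other claims are immediate.
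\end{proof}

Let $H_T\subset\Sp$ be the set of vertices of a regular $T$-gon. For a block with hubs in $H_T$, we regard $\nabla E_B$ as an element of $\Pi^{H_T}$. We now show that such blocks can balance any system of forces. The proof uses the classical duality between tensions and expansive displacements (see \cite{RW}, and \cite{BMMS} for webs under tension).

\begin{proposition}\label{prop-span}
There is a compact set $\K$ of regular blocks such that, for all large $T$, the blocks of $\K$ with hubs in $H_T$ satisfy the following:
\begin{enumerate}
\item their gradients $\nabla E_B$ positively span $\Pi^{H_T}$;
\item every hub is the endpoint of two legs which are not parallel and which start from loaded vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $Q_k:=F_k/|F_k|$ and $\omega(s):=\max_kQ_k\cdot\nu(s)>0$. Let $I_k$ be the closed arc on which the maximum is attained at $k$. By Lemma \ref{lem-star}(i), $F_k\in\U(\nu(s))$ for all $s$ in a closed arc $I_k'$ that contains $I_k$ in its interior. Since $\U(\nu)$ is open and invariant under translation by $\tau$, for all small $\alpha$ we have
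\begin{equation}\label{eq-load-ok}
F_k+2e_\alpha(s)\in\U(\nu(s))\qquad\hbox{for } s\in I_k' .
\end{equation}

\smallskip
\emph{Step 1. Legs in four quadrants.}

Fix $s_0$ and apply both cases of Lemma \ref{lem-family}, with $s_0\in I_k$ and a suitable small $\alpha$. For $h\in S^+$ and small $\eta$, the map $s\mapsto s_h(s,\eta)$ takes the value $s_0$ at a point close to $s_0$. So, for each of the four open quadrants of the frame $(\tau(s_0),\nu(s_0))$, some regular block has a hub $h$ at $\nu(s_0)$ with $\nabla_hE_B$ in that quadrant. For the two quadrants with negative $\nu$-component, the leg starts from a loaded vertex.

Regularity is open and $\Sp$ is compact. Hence (ii) holds for a suitable compact set and all large $T$.

\smallskip
\emph{Step 2. The limit displacement.}

Let $\K_i$ be increasing compact sets of regular blocks such that every compact set is contained in one of them. It suffices to show that some $\K_i$ satisfies (i) for all large $T$. If not, there are $T_i\to\infty$ and $X_i\in\Pi^{H_{T_i}}$, with $\max|X_i|=1$, such that
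\begin{equation}\label{eq-dual}
\sum_h\nabla_hE_B\cdot X_i(x_h)\ge0\qquad\hbox{for all } B\in\K_i\hbox{ with hubs in }H_{T_i}.
\end{equation}
Extend $X_i$ to a function of $s\in\R/2\pi\Z$, by taking its value at a nearest point of $H_{T_i}$. Along a subsequence, $X_i$ converges weakly$*$ in $L^\infty$ to some $X$.

Take a family as in Lemma \ref{lem-family}, and fix $\eta$ so small that all the maps $s_h(\cdot,\eta)$ are diffeomorphisms. Move the hubs of $B(s,\eta)$ to the nearest points of $H_{T_i}$. For large $i$ the resulting blocks are in $\K_i$, and their gradients converge to those of $B(s,\eta)$ uniformly in $s$. Integrate \eqref{eq-dual} against a nonnegative test function of $s$ and let $i\to\infty$. We get
\[
\sum_h\nabla_hE_{B(s,\eta)}\cdot X(s_h(s,\eta))\ge0\qquad\hbox{for a.e. } s \hbox{ near } s_0.
\]
As $\eta\to0$ the maps $s_h(\cdot,\eta)$ converge in $C^1$, so the compositions with $X$ converge in $L^1$. Therefore
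\begin{equation}\label{eq-limit}
2e_\alpha(s)\cdot\big(X(s+2\alpha)-X(s)\big)\ge F\cdot X(s).
\end{equation}
For $F=0$ this holds for every $\alpha<\pi/3$ and a.e.\ $s$. For $F=F_k$ it holds, by \eqref{eq-load-ok}, for every small $\alpha$ and a.e.\ $s\in I_k'$, since only finitely many $s_0$ are excluded by Lemma \ref{lem-family}.

Write $X=X_\nu\nu+X_\tau\tau$. In the first case we use \eqref{eq-chord}, divide by $4\alpha$ and let $\alpha\to0$. In the second we just let $\alpha\to0$. The results are
\begin{equation}\label{eq-two}
X_\tau'+X_\nu\ge0\ \hbox{ in the sense of distributions},\qquad Q_k\cdot X\le0\ \hbox{ a.e. in } I_k'.
\end{equation}

\smallskip
\emph{Step 3. The limit vanishes.}

On $I_k$ we have $\omega=Q_k\cdot\nu$ and $\omega'=Q_k\cdot\tau$. So \eqref{eq-two} gives $\omega X_\nu+\omega'X_\tau\le0$ a.e. The function $X_\tau$ has bounded variation and $\omega$ is Lipschitz, hence
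\[
\Big(\frac{X_\tau}{\omega}\Big)'\ge-\frac{\omega X_\nu+\omega'X_\tau}{\omega^2}\ge0 .
\]
By periodicity $X_\tau=\lambda\omega$ for a constant $\lambda$, and then $X_\nu=-\lambda\omega'$. This means that $X=\lambda Q_k^\perp$ on $I_k$.

If $I_k$ and $I_l$ are adjacent, the second part of \eqref{eq-two} yields $\lambda\,Q_k\cdot Q_l^\perp\le0$ and $\lambda\,Q_l\cdot Q_k^\perp\le0$. The two scalar products are opposite. They are nonzero, because $Q_k\ne Q_l$ both make an acute angle with the common endpoint of the arcs. Thus $\lambda=0$ and $X=0$.

\smallskip
\emph{Step 4. Conclusion.}

Choose $p_i\in H_{T_i}$ with $|X_i(p_i)|=1$. We may assume that $p_i\to p$ and $X_i(p_i)\to\zeta$. By Step 1, some regular block has a hub $h_0$ at $p$ with $\nabla_{h_0}E_B\cdot\zeta<0$.

Move this hub to $p_i$. Rotate all the other hubs by an angle $t\in[0,t_0]$, and move them to the nearest points of $H_{T_i}$. For $t_0$ small and $i$ large these blocks belong to $\K_i$, and $\nabla_{h_0}E_B\cdot X_i(p_i)\le-c$ for a fixed $c>0$. Now integrate \eqref{eq-dual} in $t$. Since $X=0$, the terms with $h\neq h_0$ tend to zero, and we reach a contradiction.
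\end{proof}

Later we shall need to move one block without moving another. For this purpose we allow several hubs to occupy the same position, and we use the polynomial device familiar from Reed--Solomon codes.

\begin{lemma}\label{lem-clone}
For all large $T$ there are a finite set $H$ of hubs, a map $h\mapsto x^0_h$ from $H$ onto $H_T$, and a finite family $\mathcal B$ of blocks of $\K$ with hubs in $H$, such that:
\begin{enumerate}
\item the gradients $\nabla E_B(x^0)$, $B\in\mathcal B$, positively span $\Pi^H$;
\item every hub is the endpoint of two legs which are not parallel and which start from loaded vertices;
\item two distinct blocks of $\mathcal B$ have at most two hubs in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the finite family given by Proposition \ref{prop-span}. Take a large prime $P$, distinct elements $t_h\in\mathbb F_P$ for $h\in H_T$, and distinct elements $\gamma_B\in\mathbb F_P$ for the blocks. Let $H:=H_T\times\mathbb F_P$, with $(h,c)$ placed at $h$. For every block $B$ and every $(c_0,c_1)\in\mathbb F_P^2$, form a copy of $B$ in which each hub $h$ is replaced with
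\[
(h,\ c_0+c_1t_h+\gamma_Bt_h^2).
\]
Property (ii) is inherited. Property (iii) holds because two distinct polynomials of degree at most two agree at no more than two points.

To prove (i), let $X\in\Pi^H$ have nonnegative scalar product with all the new gradients. Let $\bar X(h)$ be the mean of $X(h,\cdot)$. Averaging over $(c_0,c_1)$ and using Proposition \ref{prop-span}(i), we get $\bar X=0$. Next average only over the copies of $B$ that contain a given $(h,c)$. For each $h'\ne h$ the second coordinate is then uniformly distributed, so $\nabla_hE_B\cdot X(h,c)\ge0$. The vectors $\nabla_hE_B$ positively span $\Pi$, hence $X(h,c)=0$.
\end{proof}

\subsection{Bundles of segments of multiplicity one}

We now replace a large multiple of a block with a configuration that has no overlaps. The ordering of the copies rests on the following discrete maximum principle.

\begin{lemma}\label{lem-sequence}
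Let $\phi_0>0>\phi_N$, and assume that for $0<j<N$
\[
\lambda_j(\phi_{j-1}-\phi_j)=\gamma_j\phi_j+\lambda_j'(\phi_j-\phi_{j+1}),\qquad \lambda_j,\lambda_j',\gamma_j\in[1/C,C].
\]
Then $\phi_{j-1}-\phi_j\ge c\,(|\phi_{j-1}|+|\phi_j|)>0$ for $1\le j\le N$, where $c>0$ depends only on $C$.
\end{lemma}

\begin{proof}
Suppose that $\phi_{j-1}\le\phi_j$. If $\phi_j>0$, the equation shows inductively that the sequence increases from $j$ onwards, against $\phi_N<0$. If $\phi_{j-1}<0$, we obtain in the same way $\phi_0<0$. In the remaining case $\phi_{j-1}=\phi_j=0$, and the whole sequence vanishes. So the sequence is strictly decreasing.

If $\phi_j>0$, the equation at $j$ now gives $\phi_{j-1}-\phi_j\ge C^{-2}\phi_j$. If $\phi_{j-1}<0$, the equation at $j-1$ gives $\phi_{j-1}-\phi_j\ge C^{-2}|\phi_{j-1}|$. Otherwise $\phi_{j-1}-\phi_j=|\phi_{j-1}|+|\phi_j|$. The estimate follows in each case.
\end{proof}

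Fix $B\in\K$. The ray from $v$ through $y$ leaves the unit disc at a point $o^+$, and the ray from $y$ through $v$ leaves it at a point $o^-$. Both crossings are transversal, because $|y|<1$. By (R1), neither point is a hub of $B$.

Given a small $\eps>0$, we choose two further hubs $h^\pm$ on $\Sp$, close to $o^\pm$, which we call the \emph{end hubs}. We require that
\begin{equation}\label{eq-offset}
\eps<(x_{h^+}-v)\cdot e^\perp<2\eps,\qquad -2\eps<(x_{h^-}-v)\cdot e^\perp<-\eps .
\end{equation}
These inequalities persist when $\rho$ and all the hubs are slightly perturbed.

Let $J$ be one of the index sets $\{1,\dots,2n\}$, $\{j\ge1\}$, $\{j\le0\}$ and $\Z$. A \emph{chain} is a family of points $z_j\in\Pi$, $j\in J$. If $J$ has a first element, the point with the preceding index is by definition $x_{h^+}$. If $J$ has a last element, the point with the following index is $x_{h^-}$.

Consecutive points are joined by simple edges, the \emph{path edges}. Moreover, $z_j$ is joined to the same hubs and points of $A/\rho$ as $v$ if $j$ is odd, and to the same hubs as $y$ if $j$ is even. We write $g_j,M_j,S_j$ for $g_+,M_+,S^+$ if $j$ is odd, and for $g_-,M_-,S^-$ if $j$ is even. With $\ell_j:=z_{j+1}-z_j$ and $t_j:=\ell_j/|\ell_j|$, the points $z_j$ are balanced if and only if
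\begin{equation}\label{eq-chain}
\nabla g_j(z_j)=t_j-t_{j-1}\qquad\hbox{for } j\in J .
\end{equation}
For $d=3$ we use here that $\nabla f_L$ is tangent to $\Pi$. For $J=\{1,\dots,2n\}$, a solution minimizes the convex function $\sum_{j=1}^{2n}g_j(z_j)+\sum_{j=0}^{2n}|\ell_j|$. We denote the minimum by $E_{B,n}(x)$.

\begin{lemma}\label{lem-chain}
There are $r_0,\eps_0,n_0>0$, depending only on $\K$, with the following property. Let $\eps<\eps_0$, let $\rho>0$ be small, and let the hubs be close enough to their initial positions. Let $(v,y)$ be the minimizer in \eqref{eq-block} for these data. Then:
\begin{enumerate}
\item For each $J$, \eqref{eq-chain} has exactly one solution with $|z_j-v|\le r_0$ for odd $j$ and $|z_j-y|\le r_0$ for even $j$. It depends smoothly on the positions of the hubs.
\item The differential of $z_j$ with respect to the positions of any two hubs of $S_j$ has rank two.
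\item If $J=\{1,\dots,2n\}$ and $n\ge n_0$, the points $z_j$ are distinct, and no two edges of the chain that lie in $\Pi$ overlap.
\item $E_{B,n}(x)=nE_B(x)+O(1)$, uniformly in $n$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute $e$ and $M_\pm$ at the current data. By compactness, (R1) and (R2) hold with uniform bounds, also with the true directions of the edges going to $A/\rho$. The constants $c,C$ and those in $O(\cdot)$ depend only on $\K$.

\smallskip
\emph{Step 1. Existence.}

If the end hubs are projected onto the line of the link, then \eqref{eq-chain} is solved by $\bar z_j=v$ for odd $j$ and $\bar z_j=y$ for even $j$. We linearize at this solution. For a displacement $(\xi_j)$ set
\[
p_j:=\xi_j\cdot e^\perp,\qquad k_j:=|\bar z_{j+1}-\bar z_j|^{-1},\qquad \sigma_j:=k_j(p_{j+1}-p_j).
\]
The first order variation of $t_j$ is $\sigma_je^\perp$. So the linearized equation, with right hand side $(f_j)$, is
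\begin{equation}\label{eq-linear}
M_j\xi_j-(\sigma_j-\sigma_{j-1})\,e^\perp=f_j .
\end{equation}
With $\beta_j:=e^\perp\cdot M_j^{-1}e^\perp\in[c,C]$, it reduces to the scalar equation
\begin{equation}\label{eq-scalar}
p_j-\beta_j(\sigma_j-\sigma_{j-1})=e^\perp\cdot M_j^{-1}f_j .
\end{equation}
This expresses $p_j$ through $p_{j-1}$ and $p_{j+1}$, with coefficients that are at least $c$ and have sum at most $1-c$. Hence \eqref{eq-scalar} has a unique bounded solution for bounded data. The solution is nonnegative for nonnegative data, and the influence of the boundary values decays geometrically.

It follows that the operator in \eqref{eq-linear} is invertible on $\ell^\infty(J;\Pi)$, uniformly in $J$. The implicit function theorem in this space gives (i), and also
\begin{equation}\label{eq-expansion}
z_j=\bar z_j+\xi_j+O(\eps^2),\qquad t_j\cdot e^\perp=\sigma_j+O(\eps^2).
\end{equation}
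Here $\xi=O(\eps)$ solves \eqref{eq-linear} with $f=0$, and the boundary values of $p$ are the two quantities in \eqref{eq-offset}.

\smallskip
\emph{Step 2. Proof of (ii) and (iv).}

Let $j$ be odd; the even case is the same. Move a hub $h\in S^+$ by $\zeta$, and let $w$ be the direction of its leg. In \eqref{eq-linear} this produces the right hand side $|v-x_h|^{-1}(\zeta\cdot w^\perp)w^\perp$ at the odd indices, and $0$ at the even ones. With two hubs we can therefore produce any constant vector $f$ at the odd indices.

For $f=M_+e$ the solution is $e$ at the odd indices and $0$ at the even ones. For $f=e^\perp$, equation \eqref{eq-scalar} gives $p\ge0$, and then $p_j\ge c$ at the odd indices. These two responses are uniformly independent. The linearization at the true solution differs from \eqref{eq-linear} by $O(\eps)$, so (ii) follows.

For (iv), the competitor $\bar z$ gives the upper bound. For the lower bound, sum over $1\le j<2n$ the inequalities
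\[
\tfrac12g_j(z_j)+|\ell_j|+\tfrac12g_{j+1}(z_{j+1})\ge\tfrac12E_B(x),
\]
and note that the terms left out are bounded.

\smallskip
\emph{Step 3. The copies are ordered.}

Let $J=\{1,\dots,2n\}$, and let $p$ be as in \eqref{eq-expansion}. By Step 1 and \eqref{eq-offset}, for $n\ge n_0$ we have
\begin{equation}\label{eq-ends}
p_0,\,p_1,\,p_2\ge c\eps,\qquad p_{2n-1},\,p_{2n},\,p_{2n+1}\le-c\eps .
\end{equation}
Lemma \ref{lem-sequence} applies to $p$, and gives
\begin{equation}\label{eq-slopes}
\sigma_0,\,\sigma_1,\,\sigma_{2n-1},\,\sigma_{2n}\le-c\eps .
\end{equation}

In the middle of the chain the displacements are much smaller than the error in \eqref{eq-expansion}. We therefore need an exact equation for the differences
\[
\Delta_j:=z_{j+2}-z_j,\qquad 1\le j\le2n-2.
\]
Let $t,t'$ be the directions of two vectors $\ell,\ell'$. If they make a small angle $\vartheta$ and have unit bisector $b$, then
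\[
t'-t=\frac{(\ell'-\ell)\cdot t^\perp}{|\ell'|\cos(\vartheta/2)}\;b^\perp .
\]
Consequently, for $0\le j\le2n-2$ we can write $t_{j+2}-t_j=\phi_jb_j$, where $\phi_j\in\R$ and $b_j=e^\perp+O(\eps)$ is a unit vector. For $1\le j\le2n-3$ we have $\ell_{j+2}-\ell_j=\Delta_{j+1}-\Delta_j$, and the same formula gives
\begin{equation}\label{eq-phi}
\phi_j=\big(k_je^\perp+O(\eps)\big)\cdot(\Delta_{j+1}-\Delta_j).
\end{equation}
On the other hand, subtracting the equations \eqref{eq-chain} at $j+2$ and at $j$ yields
\begin{equation}\label{eq-delta}
\big(M_j+O(\eps)\big)\Delta_j=\phi_jb_j-\phi_{j-1}b_{j-1},\qquad 1\le j\le2n-2 .
\end{equation}
Inserting \eqref{eq-delta} in \eqref{eq-phi}, we find that $\phi$ solves exactly a recurrence as in Lemma \ref{lem-sequence}, with
\[
\lambda_j=k_j\beta_j+O(\eps),\qquad \lambda_j'=k_j\beta_{j+1}+O(\eps),\qquad \gamma_j=1+O(\eps).
\]
By \eqref{eq-scalar}, $\sigma_{j+2}-\sigma_j=p_{j+1}/\beta_{j+1}+p_{j+2}/\beta_{j+2}$. So \eqref{eq-expansion} and \eqref{eq-ends} give $\phi_0>0>\phi_{2n-2}$ for small $\eps$. Lemma \ref{lem-sequence} and \eqref{eq-delta} now show that
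\[
\Delta_j=-(\phi_{j-1}-\phi_j)\big(M_j^{-1}e^\perp+O(\eps)\big),\qquad \phi_{j-1}-\phi_j>0 .
\]
Summing, we obtain for all $i<j$ in $J$ of equal parity
\begin{equation}\label{eq-order}
z_i-z_j=r_{ij}\big(M_j^{-1}e^\perp+O(\eps)\big),\qquad r_{ij}>0 .
\end{equation}
In particular the points $z_j$ are distinct.

\smallskip
\emph{Step 4. Absence of overlaps.}

Each edge of the chain corresponds to an edge of the block, and the path edges correspond to the link. By (R1), different edges of the block lie on different lines. For small $\eps$ the same is true of the corresponding edges of the chain.

So consider two edges of the chain that correspond to the same edge of the block. Suppose they have distinct endpoints $z_i,z_j$, with $i,j\in J$ of equal parity. By \eqref{eq-order} and (R2), $z_i-z_j$ is not parallel to these edges, so they lie on different lines.

This leaves three pairs of path edges. The edges $[z_0,z_1]$ and $[z_1,z_2]$ can overlap only if $t_0=-t_1$, which is excluded by \eqref{eq-expansion} and \eqref{eq-slopes}. The same argument applies to $[z_{2n-1},z_{2n}]$ and $[z_{2n},z_{2n+1}]$. Finally, $[z_0,z_1]$ and $[z_{2n},z_{2n+1}]$ lie on opposite sides of the line of the link, by \eqref{eq-expansion} and \eqref{eq-ends}.
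\end{proof}

\section{The construction of the nets}\label{sec-construction}

It remains to place the chains in general position with respect to each other, and to balance the hubs exactly.

\begin{proof}[Proof of Theorem \ref{th-main}]
\emph{Step 1. Choice of the data.}

Let $\K$ be given by Proposition \ref{prop-span}, and fix a small $\eps<\eps_0$. Choose $T$ so large that Lemma \ref{lem-clone} applies, and that every block of $\K$ admits end hubs in $H_T$ satisfying \eqref{eq-offset}. Let $H$, $x^0$ and $\mathcal B$ be as in that lemma. Assign to each $B\in\mathcal B$ two end hubs in $H$.

Now fix a small $\rho>0$ and a small open ball $U\subset\Pi^H$ centered at $x^0$. We require that, for every $x\in U$, Lemma \ref{lem-chain} applies to all $B\in\mathcal B$, and that properties (i) and (ii) of Lemma \ref{lem-clone} hold at $x$. Thus, for $x\in U$, each block has a finite chain for every $n$, and three infinite chains.

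\smallskip
\emph{Step 2. General position.}

Let $B\ne B'$. Let $z_j(x)$ be a point of an infinite chain of $B$, and let $\Lambda(x)\subset\Pi$ be the line of an edge of an infinite chain of $B'$. The set $S_j$ has at least six elements. At most two of them are hubs of $B'$, and at most two are end hubs of $B'$. So we can move two hubs of $S_j$ without moving $\Lambda$. By Lemma \ref{lem-chain}(ii), the relatively closed set
\[
\{x\in U:\ z_j(x)\in\Lambda(x)\}
\]
has empty interior. There are countably many such sets. By Baire's theorem we can fix $x^*\in U$ outside all of them.

We claim that there are $n_1$ and a neighbourhood $U'$ of $x^*$ with the following property. For $x\in U'$ and $B\neq B'$, no point of a finite chain of $B$ with $n\ge n_1$ lies on the line of an edge in $\Pi$ of a finite chain of $B'$ with $n'\ge n_1$.

Otherwise there is a sequence of counterexamples with $x\to x^*$ and $n,n'\to\infty$. Shift the indices of the two chains by even integers, so that the point and the edge in question have bounded indices. Along a subsequence, both chains converge pointwise to solutions of \eqref{eq-chain} on infinite index sets. By the uniqueness in Lemma \ref{lem-chain}(i), these are, up to an even shift, infinite chains of $B$ and $B'$ at $x^*$. This contradicts the choice of $x^*$.

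\smallskip
\emph{Step 3. The homogenized equilibrium.}

Since the gradients positively span $\Pi^H$, there are weights $\kappa_B>0$ with $\sum_B\kappa_B\nabla E_B(x^*)=0$. Hence $x^*$ minimizes the convex function
\[
\Phi:=\sum_{B\in\mathcal B}\kappa_BE_B .
\]
We show that it is the only minimizer in $U$. Let $x'$ be another one. Consider $\sum\kappa_BW_B$ as a function of the hubs and of all the inner vertices. It is constant on the segment joining the two minimizing configurations, so each of its convex terms is affine there.

Since $f_L^\rho$ is strictly convex, the loaded vertices are the same in both configurations. By the equality case of the triangle inequality, each leg has the same direction in both. By Lemma \ref{lem-clone}(ii), each hub is then the intersection of two fixed lines. Hence $x'=x^*$.

\smallskip
\emph{Step 4. Rounding and conclusion.}

Put $n_B:=\lfloor\kappa_Bn\rfloor$ and
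\[
\Phi_n:=\frac1n\sum_{B\in\mathcal B}E_{B,n_B}.
\]
By Lemma \ref{lem-chain}(iv), $\Phi_n\to\Phi$ uniformly in $U$. By Step 3, for large $n$ the smooth function $\Phi_n$ has a local minimizer $x_n$, and $x_n\to x^*$.

Let $\Gamma_n$ be the union, over $B\in\mathcal B$, of the chains with $2n_B$ points determined by $x_n$. The edges going to a point $a/\rho$ have multiplicity $m_a\le q$, and all the others have multiplicity one. The points of the chains are balanced by \eqref{eq-chain}. The hubs are balanced too, because $n\nabla_h\Phi_n$ is the sum of the unit vectors of the edges arriving at $h$.

For large $n$, no two edges in $\Pi$ overlap. Within one chain this is Lemma \ref{lem-chain}(iii). For two different chains it follows from Step 2, since every edge has an endpoint $z_j$. The same two statements show that all the points $z_j$, of all the chains, are distinct.

An edge not contained in $\Pi$ meets $\Pi$ only at its endpoint $z_j$. Two such edges could therefore overlap only if they started from the same point. This is excluded for small $\rho$, because no two points of a load are collinear with $O$.

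By Remark \ref{rem-crossing}, $\Gamma_n$ is a multinet with boundary in $A/\rho$ and multiplicities at most $q$. Each of the $2\sum_Bn_B$ points of the chains has at least six legs, so it is counted as a balanced vertex. By Lemma \ref{lem-clone}(ii) there is a loaded block $B$, and its chain has at least $2n_B$ edges ending on $A/\rho$. Scaling by $\rho$ gives the required multinets.
\end{proof}

\end{document}
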